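\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{facts}[theorem]{Facts}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{defns}[theorem]{Definitions}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On zero temperature limits for analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37D35, Secondary 37B10, 37E10, 82B20}

\begin{abstract}
We consider the equilibrium states $\mu_t$ of the multiples $tf$ of a
potential~$f$ over an expanding circle map. We show that for the
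doubling map, and for every other orientation-preserving $C^2$
expanding map, there is a trigonometric polynomial~$f$ for which
$\mu_t$ has no limit as $t\to\infty$; that this behaviour persists in
three-parameter families; and that there are real analytic uniformly
expanding maps whose geometric Gibbs states diverge in the same
way. In each example the maximizing measures are the invariant measures
of a single minimal Cantor set, and all of them are limit points
of~$\mu_t$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Equilibrium states}
By an {\em expanding map} we mean a $C^2$ map $T$ of the circle
$\T=\R/\Z$ with $T'>1$ everywhere, such as the doubling map
$x\mapsto 2x$. Given a Lipschitz {\em potential} $f\colon\T\to\R$ and
$t>0$, there is exactly one invariant probability measure~$\mu_t$
which maximizes
\[
h(\mu)+t\int f\,d\mu,
\]
where $h$ denotes entropy. It is called the {\em equilibrium state} at
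inverse temperature~$t$. When $f=-\log T'$, the measures $\mu_t$ are
the {\em geometric Gibbs states} of~$T$.

Since entropy is bounded, every weak$^*$ limit point of $\mu_t$ as
$t\to\infty$ is a {\em maximizing measure}: it gives $\int f\,d\mu$
its largest value among invariant probability measures. The zero
temperature problem asks whether $\mu_t$ converges, so that cooling
selects one of these measures. See~\cite{Jenkinson} for a survey.

\subsection{The zero temperature limit}
The limit certainly exists when the maximizing measure is unique. This
is so for generic Lipschitz potentials~\cite{Contreras}, and for the
functions $\cos 2\pi(x-\omega)$ over the doubling
map~\cite{Bousch}. It also exists for every locally constant potential
on a mixing subshift of finite type~\cite{Bremont1,Leplaideur}.

Divergence was discovered by van Enter and Ruszel~\cite{vER} in a model
with continuous spins. Chazottes and Hochman~\cite{CH} then found a
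divergent Lipschitz potential on a full shift, and further examples
appear in~\cite{BGT,CRL1}. These potentials are assembled one scale at
a time, which cannot be done with an analytic function. Coronel and
Rivera-Letelier~\cite{CRL2} obtained divergent geometric Gibbs states
for analytic quadratic-like maps. There the critical point belongs to
the Julia set, so the map is not uniformly expanding and the potential
is unbounded.

As far as we know, the problem has remained open for real analytic
potentials over real analytic expanding maps, and even for
trigonometric polynomials over the doubling map. This class is much
more rigid than the Lipschitz one: Gao and Shen~\cite{GaoShen} proved
that all maximizing measures have zero entropy, unless the potential is
cohomologous to a constant. We show that the limit can nevertheless
fail to exist.

\subsection{Exceptional itineraries}
The idea comes from the work of Boyland, de Carvalho and
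Hall~\cite{lex,beta} on digit frequencies in $\beta$-expansions. They
generate sequences subject to order constraints by composing
substitutions along an itinerary of integers. When the itinerary grows
fast enough it is {\em exceptional}, and determines a simplex of digit
frequencies instead of a single one. Different parts of the simplex are
seen at different scales: with three digits, the frequencies of the
initial subwords sweep out the whole of it~\cite[Section~4.4]{beta}.

Here temperature takes over the r\^ole of word length. Suppose that a
potential penalizes orbits in proportion to their distance from an
exceptional subshift. At inverse temperature~$t$ it enforces only the
words of length up to a multiple of $\log t$. At suitable lengths the
subshift contains just one very long periodic pattern of short period,
and moving the defects in this pattern is the dominant source of
entropy. The equilibrium state therefore follows the pattern, which
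switches from one end of the simplex to the other as the scale
increases.

The order constraints are what allow the potential to be analytic. They
confine the subshift to a union of three arcs, and the required penalty
can then be expressed by three linear equations together with an open
condition on the potential.

Three other ideas are borrowed. In place of the substitutions
of~\cite{beta} we use those of Keane's non-uniquely ergodic interval
exchanges~\cite{Keane}. The union of arcs is a {\em flower} in the
sense of Br\'emont~\cite{Bremont2}, and the linear equations are the
flattening conditions of Bousch~\cite{Bousch} and of Harriss and
Jenkinson~\cite{HJ}. Finally, competition between entropies at
alternating scales is also the cause of divergence in~\cite{CH}.

\subsection{Summary of results}
\label{sec:summary}
Say that a pair $(T,f)$ {\em oscillates} if $T$ has a minimal Cantor
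set~$K$, carrying exactly two ergodic measures, for which the following
three sets coincide: the invariant probability measures on~$K$; the
maximizing measures of~$f$; and the limit points of $\mu_t$ as
$t\to\infty$. In particular, $\mu_t$ then diverges. We prove the
following in Theorems~\ref{thm:main}, \ref{thm:families}
and~\ref{thm:geometric}.
\begin{itemize}
\item For every expanding map~$T$ there is a trigonometric
  polynomial~$f$ such that $(T,f)$ oscillates.
\item There is a three-parameter family of trigonometric polynomials
  such that every $C^1$-small perturbation of the family, and of the
  map, still contains an oscillating pair.
\item For every $k\ge 2$ there are arbitrarily small trigonometric
  polynomials~$p$ such that $(T,-\log T')$ oscillates for
  $T(x)=kx+p(x)$.
\end{itemize}

\subsection{Outline of the paper}
Section~\ref{sec:subshift} constructs the subshift and identifies its
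periodic patterns. In Section~\ref{sec:flower} we place it in the
circle and find trigonometric polynomials which impose the penalty. The
entropy estimates, and the three theorems above, are in
Section~\ref{sec:temperature}.

\section{An exceptional subshift}
\label{sec:subshift}

\subsection{Notation}
The length of a word $W$ is written $|W|$, and its infinite repetition
is written $\overline{W}$. We denote by $\mu_W$ the shift-invariant
probability measure on the orbit of $\overline{W}$, and by $[w]$ the
cylinder of sequences which start with~$w$. A word is {\em
$W$-periodic} if it is a subword of $\overline{W}$. If $X$ is a
subshift, an {\em $X$-word} is a finite subword of an element of~$X$.

The theorem of Fine and Wilf~\cite{FW} states that a word of length at
least $p+p'$ which has periods $p$ and $p'$ also has period
$\gcd(p,p')$. We use it in the following form.
\begin{enumerate}
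\item[(FW)] If $w$ has period~$p$ and contains a $W$-periodic subword
  of length at least $p+|W|$, then $w$ is $W$-periodic.
\end{enumerate}

For $j\ge 2$ put
\[
N_j=2^{(j+1)!}\qquad\text{and}\qquad L_j=100\,N_2N_3\cdots N_{j-1},
\]
with $L_2=100$. Then
\begin{equation}
\label{eq:growth}
j+\log L_j=o(\log N_j)\qquad\text{and}\qquad
\sum_{j\ge 3}\frac{L_j}{N_j-1}<10^{-3}.
\end{equation}
Our itinerary is the sequence of pairs $(m_0,n_0)=(7,2)$ and
$(m_r,n_r)=(N_{2r+1},N_{2r})$ for $r\ge 1$.

\begin{defn}[Words of level~$r$]
The {\em words of level~$1$} are the binary words
\[
A_1=1\,0^8,\qquad B_1=1\,0^9,\qquad C_1=0\,1\,0,\qquad
D_1=0\,1\,0\,0,
\]
and the {\em words of level $r+1$} are
\begin{equation}
\label{eq:words}
\begin{aligned}
A_{r+1}&=D_r\,B_r^{m_r-1}\,C_r^{n_r}, &\qquad
C_{r+1}&=D_r\,A_r\,C_r^{n_r-1},\\
B_{r+1}&=D_r\,B_r^{m_r}\,C_r^{n_r}, &
D_{r+1}&=D_r\,A_r\,C_r^{n_r}.
\end{aligned}
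\end{equation}
\end{defn}

By induction, words of level~$r$ have length at most $L_{2r}/10$, and
$C_{r+1}$ and $D_{r+1}$ have length at most $L_{2r+1}/5$.

\subsection{Realization by an interval exchange}
For $m,n\ge 2$, let $\Lambda_{m,n}$ be the substitution
underlying~(\ref{eq:words}),
\[
a\mapsto d\,b^{m-1}c^n,\qquad b\mapsto d\,b^mc^n,\qquad
c\mapsto d\,a\,c^{n-1},\qquad d\mapsto d\,a\,c^n,
\]
and let $M_{m,n}$ be the matrix whose $(i,i')$ entry is the number of
occurrences of~$i$ in $\Lambda_{m,n}(i')$. These matrices are
invertible, and the product of any two of them is strictly positive.

Given a positive vector
$\lambda=(\lambda_a,\lambda_b,\lambda_c,\lambda_d)$, cut
$[0,\sum_i\lambda_i)$ into consecutive left-closed intervals
$I_a,I_b,I_c,I_d$ of these lengths. Let $E_\lambda$ be the interval
exchange which rearranges them in the order $I_d,I_b,I_a,I_c$. The three
points which separate the intervals are its {\em cut points}. The next
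lemma is Keane's induction step~\cite{Keane}. We give the proof because
we need to follow the cut points.

\begin{lemma}
\label{lem:keane}
Let $\lambda'$ be positive and $\lambda=M_{m,n}\lambda'$. Divide $I_d$,
from right to left, into open intervals $J_a,J_b,J_c,J_d$ of lengths
$\lambda'_a,\lambda'_b,\lambda'_c,\lambda'_d$.
\begin{enumerate}[a)]
\item Before its first return to~$I_d$, the interval $J_i$ passes
  through the interiors of the intervals listed in
  $\Lambda_{m,n}(i)$. On the intervals $J_i$, the first return map is
  $E_{\lambda'}$ read from right to left.
\item The three points separating the $J_i$ are carried onto the three
  cut points of $E_\lambda$, each in at least one step, and they lie in
  the interiors of $I_a,\ldots,I_d$ until they arrive.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\eta=\lambda'_a+\lambda'_b$ we have
\[
\lambda_a=\lambda'_c+\lambda'_d,\quad
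\lambda_b=(m-1)\eta+\lambda'_b,\quad
\lambda_c=n\lambda_d-\lambda'_c,\quad
\lambda_d=\lambda_a+\eta.
\]
The map $E_\lambda$ translates $I_b$ by~$\eta$ and $I_c$
by~$\lambda_d$. It sends $I_d$ onto $[0,\lambda_d)$, so that, apart from
endpoints, $J_d$ and $J_c$ fill~$I_a$, while $J_b$ and $J_a$ fill the
initial segment of $I_b$ of length~$\eta$.

The interval $J_b$ now spends $m$ steps in~$I_b$, and $J_a$ spends
$m-1$. They then fill the initial segment of~$I_c$ of length~$\eta$,
with $J_a$ on the left. The image of $I_a$ is the adjacent segment of
length~$\lambda_a$. Thus the four intervals enter~$I_c$ in the left to
right order $J_a,J_b,J_d,J_c$, filling its initial segment of
length~$\lambda_d$. The last of them spends $n-1$ steps in~$I_c$ and the
others spend~$n$, so they return to~$I_d$ in the left to right order
$J_c,J_a,J_b,J_d$. This proves~a).

The same calculation shows that the common endpoints of $J_b$ and $J_c$,
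of $J_a$ and $J_b$, and of $J_c$ and $J_d$ travel through interior
points to the right hand endpoints of $I_a$, $I_b$, and $I_c$, in $1$,
$m$, and $n+1$ steps respectively.
\end{proof}

\begin{lemma}
\label{lem:exchange}
There is an exchange~$E$ of four consecutive left-closed intervals
$P,Q,R,S$ filling $[0,1)$, which rearranges them in the order $R,P,S,Q$,
with the following properties. Let $\iota(x)\in\{0,1\}^\N$ be the
itinerary of~$x$, with digit~$0$ on $P\cup Q$ and digit~$1$ on $R\cup
S$, and let $X$ be the closure of $\iota([0,1))$.
\begin{enumerate}[a)]
\item The left hand endpoints of $P$, $Q$ and~$S$ lie on three different
  orbits, none of which is periodic.
\item $\iota$ is strictly increasing for the lexicographic order.
\item For each $r\ge 1$, the words of level~$r$ are $X$-words, and every
  $X$-word is a subword of a concatenation of them. In particular,
  neither $1\,1$ nor $0^{11}$ is an $X$-word.
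\item The subshift $X$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M_r=M_{m_r,n_r}$. The projective images of the standard simplex
under $M_0\cdots M_{r-1}$ form a decreasing sequence of compact sets;
let $\lambda$ belong to all of them. The vectors
$\lambda^{(r)}=(M_0\cdots M_{r-1})^{-1}\lambda$ are non-negative and
non-zero, and hence positive, since
$\lambda^{(r)}=M_rM_{r+1}\lambda^{(r+2)}$.

Applying Lemma~\ref{lem:keane} $r$ times gives four open intervals, of
lengths $\lambda^{(r)}_i$, on which a first return map of $E_\lambda$ is
an isometric copy of $E_{\lambda^{(r)}}$. Their images up to the time of
return are the {\em floors} of four {\em towers of level~$r$}. The floors
are disjoint and have total length~$1$, so they cover all but finitely
many points. Their lengths tend to~$0$ as $r\to\infty$, because the
heights of the towers tend to infinity.

Since $M_rM_{r+1}$ is positive, each tower of level $r+2$ passes through
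each floor of level~$r$. It follows that any given open interval is
visited with uniformly bounded gaps by all orbits which avoid the
countably many endpoints of floors. By right continuity the same holds
for all orbits. Moreover, by Lemma~\ref{lem:keane}b), each cut point of
$E_\lambda$ ends arbitrarily long orbit segments whose other points are
interior to $I_a,\ldots,I_d$. The three cut points therefore lie on
different non-periodic orbits.

Let $E$ be the conjugate of $E_\lambda$ by the rotation $x\mapsto
x-\lambda_a\bmod 1$, which moves $I_a$ to the right hand end. Let $P$
correspond to~$I_b$; $Q$ to $I_c$ together with the part of~$I_d$ which
is mapped onto~$I_a$; $R$ to the rest of~$I_d$; and $S$ to~$I_a$. Then
$E$ translates these intervals into the order $R,P,S,Q$. The left hand
endpoints of $P$ and~$Q$ correspond to two of the cut points, and that
of~$S$ corresponds to the image of the third. This gives~a).

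The map $E$ is increasing on $P\cup Q$ and on $R\cup S$, so $\iota$ is
non-decreasing. The left hand endpoint of~$R$ is mapped to that
of~$P$. By~a), its iterated preimages are interior points of $P$, $Q$,
$R$ or~$S$, so $\iota$ has a jump at each of them. They are dense, which
gives~b).

The towers of level~$1$ pass through $RP^6Q^2$, $RP^7Q^2$, $QSQ$ and
$QSQ^2$, so their itineraries are the words of level~$1$. By
Lemma~\ref{lem:keane}a), the towers of level~$r$ have the words of
level~$r$ as itineraries. Every $X$-word starts the itinerary of each
point of some non-trivial interval, again by right continuity. Choosing a
point of this interval whose orbit avoids the endpoints of floors
gives~c), and the bounded gaps between visits to the interval give~d).
\end{proof}

The subshift $X$ is fixed from now on. Its invariant measures form an
exceptional interval.

\begin{lemma}
\label{lem:measures}
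The measures $\mu_{B_r}$ and $\mu_{C_r}$ converge to limits $\mu^B$ and
$\mu^C$ with $\mu^B[1]<0.11$ and $\mu^C[1]>0.32$. The invariant
probability measures on~$X$ are exactly the convex combinations of
$\mu^B$ and~$\mu^C$.
\end{lemma}

\begin{proof}
Each of $A_{r+1}$ and $B_{r+1}$ consists of $B_r^{N_j-1}$ and at most
$L_j$ other digits, where $j=2r+1$. Each of $C_{r+1}$ and $D_{r+1}$
consists of $C_r^{N_j-1}$ and at most $L_j$ other digits, where
$j=2r$. In either case, passing from the repeated word to the new word
changes the measure of a cylinder $[w]$ by $O((L_j+|w|)/N_j)$, which is
summable. Hence $\mu_{A_r}$ and $\mu_{B_r}$ have a common limit~$\mu^B$,
and $\mu_{C_r}$ and $\mu_{D_r}$ have a common limit~$\mu^C$. For $w=1$
the change is at most $L_j/(N_j-1)$, so the bounds follow
from~(\ref{eq:growth}), $\mu_{B_1}[1]=1/10$, and $\mu_{C_2}[1]=65/202$.

Both limits are carried by~$X$, since $B_r$ and $C_r$ are $X$-words whose
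lengths tend to infinity. Conversely, apply Lemma~\ref{lem:exchange}c) to
a generic point of an ergodic measure on~$X$. On cylinders of any fixed
length, this measure differs from a convex combination of
$\mu_{A_r},\ldots,\mu_{D_r}$ by an amount which tends to~$0$ as
$r\to\infty$. It is therefore a convex combination of $\mu^B$
and~$\mu^C$.
\end{proof}

\subsection{Periodic patterns and their defects}
Each entry $N_j$ of the itinerary determines a scale~$q_j$, a periodic
pattern~$U_j$, and a defect~$Z_j$ in that pattern.

\begin{defns}[$U_j$, $V_j$, $Z_j$, $q_j$]
For $r\ge 1$ set
\begin{align*}
U_{2r}&=B_r, & V_{2r}&=C_r, & Z_{2r}&=C_r^{n_r}D_r,\\
U_{2r+1}&=C_{r+1}, & V_{2r+1}&=B_r, & Z_{2r+1}&=D_{r+1}A_{r+1},
\end{align*}
and write $q_j=N_j|V_j|$.
\end{defns}

Thus $V_j=U_{j-1}$ for $j\ge 3$, the word $Z_j$ contains $V_j^{N_j-1}$,
and
\begin{equation}
\label{eq:lengths}
|U_j|,\,|V_j|\le L_j,\qquad |Z_j|\le q_j+L_j.
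\end{equation}

\begin{lemma}
\label{lem:patterns}
The following hold for all sufficiently large~$j$.
\begin{enumerate}[a)]
\item $U_j^iZ_jU_j^i$ is an $X$-word whenever $i<N_{j+1}$, and $Z_j$ is
  not $U_j$-periodic.
\item Every $X$-word of length at least $4q_j$ which has a period $p\le
  q_j/2$ is $U_j$-periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
A $U_j$-periodic word which is much longer than~$U_j$ has nearly the same
proportion of ones as~$U_j$. By Lemma~\ref{lem:measures}
and~(\ref{eq:growth}), it follows that for large~$j$
\begin{equation}
\label{eq:not-periodic}
V_j^{N_j-1}\text{ is not $U_j$-periodic.}
\end{equation}
This gives the second statement of~a). For the first, $U_j^iZ_jU_j^i$ is
a subword of $B_{r+1}^2$ if $j=2r$, and of $C_{r+2}^2$ if $j=2r+1$. These
squares occur in $B_{r+2}$ and $C_{r+3}$ respectively.

\medskip

For~b), we claim that every $X$-word is a subword of a concatenation in
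which {\em blocks} $V_j^{N_j-1}$ alternate with {\em separators}. Here a
separator is a word $WU_j^iW'$, with $i\ge 0$ and $|W|,|W'|\le L_j$, which
contains $V_{j-1}^{N_{j-1}-1}$.

If $j=2r$, then each word of level $r+1$ is a block preceded by one of
the separators
\[
D_rB_r^{m_r-1}C_r,\qquad D_rB_r^{m_r}C_r,\qquad D_rA_r,\qquad
D_rA_rC_r.
\]
If $j=2r+1$, expand a concatenation of words of level $r+2$ into words of
level $r+1$. Between successive terms equal to $A_{r+1}$ or $B_{r+1}$
there is either nothing or a word $C_{r+1}^iD_{r+1}$. Each such term
starts with $D_r$ followed by a block. The words between these blocks are
\[
C_r^{n_r}D_r\qquad\text{and}\qquad C_r^{n_r}\,C_{r+1}^i\,D_{r+1}D_r,
\]
possibly preceded by~$B_r$, and these are separators. The claim now
follows from Lemma~\ref{lem:exchange}c). Since $V_j=U_{j-1}$, no
separator is $V_j$-periodic, by~(\ref{eq:not-periodic}).

Suppose that $w$ satisfies the hypotheses of~b) but is not
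$U_j$-periodic. By~(FW), it meets each separator in at most $p+3L_j<q_j$
digits. Blocks also have length less than~$q_j$, so $w$ contains a whole
block and a whole separator. The block has length $q_j-|V_j|\ge
p+|V_j|$, so $w$ is $V_j$-periodic by~(FW). The separator is then
$V_j$-periodic too, which is a contradiction.
\end{proof}

\section{Flowers and trigonometric polynomials}
\label{sec:flower}

\subsection{Preliminaries}
Let $T$ be an expanding map of degree $k\ge 2$, and write $\theta=1/\min
T'<1$. Choose a fixed point of~$T$ as origin, and let
$\tau_0,\ldots,\tau_{k-1}\colon[0,1]\to[0,1]$ be the inverse branches
of~$T$, from left to right. For a word $w=w_0\ldots w_{n-1}$ we also
write $[w]$ for the arc
$\tau_{w_0}\circ\cdots\circ\tau_{w_{n-1}}([0,1])$, and $|[w]|$ for its
length. Intersecting these arcs defines the coding map
$\pi\colon\{0,\ldots,k-1\}^\N\to\T$. The following are standard (see for
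example~\cite{KH,PU}).

\begin{facts}\mbox{}
\label{facts:expanding}
\begin{enumerate}[a)]
\item $\pi$ is a finite-to-one semi-conjugacy from the shift to~$T$. On
  sequences which end with neither $\overline{0}$ nor $\overline{k-1}$,
  it is a strictly increasing map into $(0,1)$.
\item For $x\in[w]$, the product $|[w]|\cdot(T^{|w|})'(x)$ is bounded
  above and below by positive constants which depend only on~$T$.
\item The equilibrium states $\mu_t$ of a Lipschitz potential are ergodic
  and non-atomic, and depend continuously on~$t$.
\item If $\tilde T$ is $C^1$-close to~$T$, then there is a
  homeomorphism~$\zeta$ with $\zeta\circ T=\tilde T\circ\zeta$, and
  $\zeta$ tends uniformly to the identity as $\tilde T\to T$.
\end{enumerate}
\end{facts}

Put $K=\pi(X)$. By Lemma~\ref{lem:exchange}c), $\pi$ is a conjugacy from
$X$ to~$K$, so $K$ is a minimal Cantor set with exactly two ergodic
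measures. We use the same symbol for a measure and for its image
under~$\pi$.

\subsection{A flower with three petals}
The map $\xi=\pi\circ\iota\colon[0,1)\to(0,1)$ is strictly increasing and
satisfies $T\circ\xi=\xi\circ E$.

\begin{defns}[$y_i$, $\tau$, $F$, $z_i^\pm$, $H_i$]
Let $y_1<y_2<y_3$ be the images under~$\xi$ of the left hand endpoints of
$E(P)$, $E(S)$ and $E(Q)$. Define a right inverse $\tau\colon\T\to\T$
of~$T$ by
\[
\tau=\tau_1\ \text{ on }[0,y_1)\cup[y_2,y_3),\qquad
\tau=\tau_0\ \text{ on }[y_1,y_2)\cup[y_3,1).
\]
Since $\tau_0(1)=\tau_1(0)$, its only discontinuities are the
points~$y_i$. The {\em flower}~$F$ is the closure of $\tau(\T)$. It
consists of three disjoint closed arcs, whose left hand endpoints are the
points $z_i^+=\tau(y_i)$, and whose right hand endpoints are the left
limits $z_i^-=\tau(y_i-)$. The components of $\T\setminus F$ are denoted
$H_1,H_2,H_3$.
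\end{defns}

Observe that if $y\notin\{y_1,y_2,y_3\}$, then $\tau(y)$ is the only
preimage of~$y$ in~$F$.

\begin{lemma}\mbox{}
\label{lem:flower}
\begin{enumerate}[a)]
\item The points $T^n(y_i)$, for $n\ge 0$ and $1\le i\le 3$, are distinct
  and lie in the interior of~$F$.
\item $K$ is the set of points whose forward orbits are contained in~$F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first digit of $\iota(E^{-1}(x))$ is~$1$ exactly when $x\in E(R)\cup
E(S)$, that is, when $\xi(x)\in[0,y_1)\cup[y_2,y_3)$. Therefore
$\tau\circ\xi=\xi\circ E^{-1}$, and so $K\subset F$. The points
$T^n(y_i)\in K$ are distinct by Lemma~\ref{lem:exchange}a) and the
injectivity of~$\xi$. None of them can be an endpoint of~$F$, because
$T(z_i^\pm)=y_i$. This proves~a) and one inclusion of~b).

The discontinuities of $\tau^n$ lie in the set $\{T^s(y_i):0\le s<n,\
1\le i\le 3\}$, which by Lemma~\ref{lem:exchange}a) is the image
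under~$\xi$ of a finite subset of $(0,1)$. Each complementary arc~$O$ of
this set therefore contains a point of $\xi([0,1))$. Hence $\tau^n(O)$ is
an arc of length at most~$\theta^n$ which meets~$K$.

Now let $x$ have its forward orbit in~$F$. By~a), the orbit meets
$\{y_1,y_2,y_3\}$ at most once, so $x$ is one of the two one-sided limits
of $\tau^n$ at $T^n(x)$. Thus $\dist(x,K)\le\theta^n$ for all~$n$, and
$x\in K$.
\end{proof}

\subsection{Sharp potentials}
We now make precise the penalty mentioned in the introduction.

\begin{defn}[Sharp]
A Lipschitz potential $f$ is {\em sharp} for~$T$ if there are a
continuous function~$u$ and constants $\beta\in\R$ and $\Gamma\ge 1$ such
that $g=f+u-u\circ T-\beta$ satisfies
\begin{equation}
\label{eq:sharp}
-\Gamma\dist(x,F)\le g(x)\le-\Gamma^{-1}\dist(x,F)
\qquad\text{for all }x\in\T.
\end{equation}
\end{defn}

Sharpness can be detected from the derivative of~$f$, as
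in~\cite{Bousch,HJ}. Let $\cD$ be the Banach space of right continuous
functions on~$\T$ which have left limits everywhere, with the supremum
norm. The operator
\[
\cL\colon\cD\to\cD,\qquad
(\cL\varphi)(y)=\frac{\varphi(\tau(y))}{T'(\tau(y))},
\]
has norm at most~$\theta$. The function $\cL\varphi$ depends only on the
restriction of $\varphi$ to~$F$, and $\int_\T\cL\varphi=\int_F\varphi$.

\begin{defns}[$\gamma_f$, $\Phi$, admissible]
For $f\in C^1(\T)$, set
\[
\varphi_f=\sum_{n\ge 0}\cL^nf',\qquad
\gamma_f=\varphi_f-T'\cdot(\cL\varphi_f)\circ T,\qquad
\Phi(T,f)=\left(\int_{H_i}\gamma_f\right)_{1\le i\le 3}.
\]
The map $f\mapsto\Phi(T,f)\in\R^3$ is linear and continuous on
$C^1(\T)$. We call $f$ {\em admissible} for~$T$ if $\Phi(T,f)=0$ and, on
each arc $H_i=(z,z')$,
\begin{equation}
\label{eq:admissible}
\gamma_f(z+)<0<\gamma_f(z'-)\qquad\text{and}\qquad
\int_z^x\gamma_f<0\quad\text{for all }x\in H_i.
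\end{equation}
\end{defns}

\begin{lemma}
\label{lem:admissible-sharp}
Every admissible potential is sharp.
\end{lemma}

\begin{proof}
On the interior of~$F$ we have $\tau\circ T=\mathrm{id}$, so $\gamma_f=0$
there. Since $\varphi_f=f'+\cL\varphi_f$, the sum of the components of
$\Phi(T,f)$ is
\begin{equation}
\label{eq:sum}
\int_\T\gamma_f=\int_\T\varphi_f-k\int_\T\cL\varphi_f
=(1-k)\int_\T\cL\varphi_f.
\end{equation}
If $\Phi(T,f)=0$, then $\cL\varphi_f$ therefore has a Lipschitz
primitive~$u$ on~$\T$. The Lipschitz function $f+u-u\circ T$ has
derivative $\gamma_f$ almost everywhere, so it takes a single
value~$\beta$ on~$F$. The lower bound in~(\ref{eq:sharp}) holds because
$\gamma_f$ is bounded. The upper bound follows from the first condition
of~(\ref{eq:admissible}) near the ends of each~$H_i$, and from the second
on the compact part which remains.
\end{proof}

The function $g$ in~(\ref{eq:sharp}) has corners at the endpoints
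of~$F$. The point of the next lemma is that all of its corners can be
supplied by the coboundary.

\begin{lemma}
\label{lem:exists}
There is an admissible $f\in C^1(\T)$. Moreover, $f\mapsto\Phi(T,f)$ maps
$C^1(\T)$ onto~$\R^3$.
\end{lemma}

\begin{proof}
If $\varphi\in\cD$ is such that $\varphi-\cL\varphi$ is continuous and has
integral zero, then $\varphi=\varphi_f$, where $f\in C^1(\T)$ is a
primitive of $\varphi-\cL\varphi$. We shall construct~$\varphi$ rather
than~$f$. Let
\[
\varphi(x)=\psi(x)-\sum_{i=1}^3\sum_{n\ge 0}
\frac{2}{(T^n)'(y_i)}\,\{x-T^n(y_i)\},
\]
where $\{\cdot\}$ denotes fractional part and $\psi$ is a continuous
function to be chosen. The series converges uniformly. By
Lemma~\ref{lem:flower}a), $\varphi$ has a jump of $2/(T^n)'(y_i)$ at
$T^n(y_i)$, and is continuous elsewhere, in particular at the six
points~$z_i^\pm$. Choose $\psi$ so that
\begin{equation}
\label{eq:psi}
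\varphi(z_i^\pm)=\pm T'(z_i^\pm)\quad\text{for each $i$},
\qquad\text{and}\qquad\int_F\varphi=0.
\end{equation}

We check that $\cL\varphi$ has the same jumps as~$\varphi$. At~$y_i$ it
jumps from $-1$ to~$1$. At any other point~$y$, its jump is that
of~$\varphi$ at $\tau(y)$, divided by $T'(\tau(y))$. If $y=T^n(y_i)$ with
$n\ge 1$, then $\tau(y)=T^{n-1}(y_i)$, and this gives
$2/(T^n)'(y_i)$. If $y$ is not on the forward orbit of any~$y_i$ then
neither is $\tau(y)$, and there is no jump. Hence $\varphi-\cL\varphi$ is
continuous.

Write $\gamma=\varphi-T'\cdot(\cL\varphi)\circ T$. By~(\ref{eq:psi}),
\[
\gamma(z_i^-+)=-2T'(z_i^-)<0\qquad\text{and}\qquad
\gamma(z_i^+-)=2T'(z_i^+)>0,
\]
which is the first condition of~(\ref{eq:admissible}). Adding to~$\psi$ a
continuous function with compact support in $H_i=(z,z')$
preserves~(\ref{eq:psi}), and adds the same function to~$\gamma$. Use this
first to make $\int_{H_i}\gamma=0$. The function
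$x\mapsto\int_z^x\gamma$ is then negative on~$H_i$ outside a compact
subarc. Next subtract a large multiple of the derivative of a non-negative
$C^1$ function which is compactly supported in~$H_i$ and positive on that
subarc. This gives the second condition of~(\ref{eq:admissible}).

When this has been done for each~$i$, we have $\int_\T\gamma=0$ and
$\int_\T\cL\varphi=\int_F\varphi=0$, so that $\int_\T\varphi=0$. Thus
$\varphi-\cL\varphi$ has integral zero, and its primitive is admissible.

\medskip

For surjectivity, take instead a continuous $\varphi$ which vanishes at the
points $z_i^\pm$ and has integral zero over $\T\setminus F$. Then
$\varphi-\cL\varphi$ is again continuous with integral zero, so
$\varphi=\varphi_f$ for some~$f$. If $\varphi$ vanishes on~$F$ then
$\gamma_f=\varphi$, and we obtain every vector whose components sum to
zero. If $\varphi$ vanishes off~$F$ and has non-zero integral, then
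by~(\ref{eq:sum}) we obtain a vector whose components do not.
\end{proof}

\subsection{Perturbation of admissible potentials}
When $\tilde T$ is close to~$T$ we take $\zeta(0)$ as its origin, where
$\zeta$ is the conjugacy of Facts~\ref{facts:expanding}d). Its right
inverse is then $\zeta\circ\tau\circ\zeta^{-1}$, and its flower is
$\zeta(F)$.

\begin{lemma}
\label{lem:perturb}
$\Phi$ is jointly continuous in $T$ and~$f$ for the $C^1$ topologies. If
$f$ is admissible for~$T$, then $(T,f)$ has a $C^1$ neighbourhood in which
$\tilde f$ is admissible for~$\tilde T$ whenever $\Phi(\tilde T,\tilde
f)=0$.
\end{lemma}

\begin{proof}
Let $\tilde\varphi$ and $\tilde\gamma$ be the functions associated with
$(\tilde T,\tilde f)$. Then
\[
\tilde\varphi(\zeta(x))=\sum_{n\ge 0}\tilde f'(\zeta(\tau^n(x)))
\prod_{s=1}^n\frac{1}{\tilde T'(\zeta(\tau^s(x)))}.
\]
As $(\tilde T,\tilde f)\to(T,f)$ each term converges uniformly, and the
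terms are dominated by a fixed geometric series. So
$\tilde\varphi\circ\zeta\to\varphi_f$ uniformly, and consequently
$\tilde\gamma\circ\zeta\to\gamma_f$ uniformly. Since $\gamma_f$ is bounded
and has only countably many discontinuities, it follows that
$\tilde\gamma\to\gamma_f$ in~$L^1$. This proves the continuity of~$\Phi$.

Let $f$ be admissible, and choose initial and final subarcs of~$H_i$ on
which $\gamma_f$ is respectively negative and positive, and bounded away
from zero. For $(\tilde T,\tilde f)$ close to $(T,f)$, the function
$\tilde\gamma$ has the same property on their images under~$\zeta$. If
$\int_{\zeta(H_i)}\tilde\gamma=0$, this gives~(\ref{eq:admissible}) on
those images. On the rest of $\zeta(H_i)$ it follows from the convergence
in~$L^1$.
\end{proof}

\begin{theorem}
\label{thm:polynomial}
For every expanding map~$T$ there are trigonometric polynomials
$f,e_1,e_2,e_3$, of mean zero, such that $f$ is admissible and
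\[
\Phi(T,\,f+s_1e_1+s_2e_2+s_3e_3)=s\qquad\text{for all }s\in\R^3.
\]
\end{theorem}

\begin{proof}
Trigonometric polynomials are dense in $C^1(\T)$, so by
Lemma~\ref{lem:exists} their image under $\Phi(T,\cdot)$ is a dense
subspace of~$\R^3$, and hence is all of it. Choose the $e_i$ to be mapped
to the standard basis. Let $f_0$ be admissible, and let $f_1$ be a
trigonometric polynomial which is $C^1$-close to it. Then
$f=f_1-\sum_i\Phi(T,f_1)_i\,e_i$ is also close to~$f_0$ and has
$\Phi(T,f)=0$, so it is admissible by Lemma~\ref{lem:perturb}. Constant
terms have no effect and can be removed.
\end{proof}

\section{Application to zero temperature limits}
\label{sec:temperature}

\subsection{Equilibrium states of sharp potentials}
Let $\chi_j=\int\log T'\,d\mu_{U_j}$, which lies between the positive
constants $\min\log T'$ and $\max\log T'$. We shall examine the word
lengths and inverse temperatures
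\[
\ell_j=j\,q_j\qquad\text{and}\qquad t_j=e^{\chi_j\ell_j}.
\]

Throughout this subsection $f$ is sharp for~$T$, the function $g$ is as
in~(\ref{eq:sharp}), and $\delta\in(0,1/10)$ is fixed. Asymptotic
statements refer to $j\to\infty$, with constants which may depend on $T$,
$f$ and~$\delta$. In the proofs we omit the index~$j$. By
(\ref{eq:growth}) and~(\ref{eq:lengths}),
\begin{equation}
\label{eq:scales}
|U|+|Z|=o(\ell),\qquad j+\log|U|=o(\log\ell),\qquad \ell=o(N_{j+1}).
\end{equation}
By Facts~\ref{facts:expanding}b) we have
$\log|[ww']|=\log|[w]|+\log|[w']|+O(1)$ for all words $w$ and~$w'$, and
\begin{equation}
\label{eq:cylinder}
\log|[w]|=-\chi|w|+O(|U|)\qquad\text{if $w$ is $U$-periodic.}
\end{equation}

The potentials $f$ and $g$ have the same equilibrium states. Since $g\le
0$, every invariant probability measure $\nu$ satisfies
\begin{equation}
\label{eq:compare}
h(\mu_t)\ge h(\mu_t)+t\int g\,d\mu_t\ge h(\nu)+t\int g\,d\nu.
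\end{equation}
Taking $\nu$ to be carried by~$K$, and using $h(\mu_t)\le\log k$, gives
\begin{equation}
\label{eq:near-flower}
\int\dist(x,F)\,d\mu_t(x)\le\frac{\Gamma\log k}{t}.
\end{equation}

The first lemma produces entropy by moving defects. The second shows that
this much entropy can be produced in no other way.

\begin{lemma}
\label{lem:lower}
For all sufficiently large~$j$,
\[
h(\mu_{t_j})\ge(1-2\delta)\,\frac{\log\ell_j}{\ell_j}.
\]
\end{lemma}

\begin{proof}
Let $I=\lfloor\delta\ell/|U|\rfloor$ and
$J=\lceil(1+\delta)\ell/|U|\rceil$, and consider the words
\[
U^i\,Z\,U^{I+J-i}\qquad(0\le i\le I).
\]
They have the same length, which is $(1+2\delta+o(1))\ell$. They are
distinct, since otherwise $Z$ would commute with a positive power of~$U$,
and so would be $U$-periodic, contrary to Lemma~\ref{lem:patterns}a). The
subshift generated by their concatenations therefore carries a measure whose
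image~$\nu$ under~$\pi$ has
\[
h(\nu)=\frac{\log(I+1)}{(1+2\delta+o(1))\ell}
=\frac{1+o(1)}{1+2\delta}\cdot\frac{\log\ell}{\ell},
\]
where we have used~(\ref{eq:scales}).

In any concatenation, successive copies of~$Z$ are separated by at least $J$
copies of~$U$. A subword~$w$ of length $J|U|$ is therefore a subword of
$U^{J+1}ZU^{J+1}$. It is an $X$-word by Lemma~\ref{lem:patterns}a)
and~(\ref{eq:scales}), so the arc $[w]$ meets $K\subset F$. Moreover, $w$ is
made up of at most two $U$-periodic words and at most $|Z|$ other digits,
so~(\ref{eq:cylinder}) gives
\[
|[w]|\le e^{-\chi(1+\delta)\ell+o(\ell)}
=t^{-1}e^{-\chi\delta\ell+o(\ell)}.
\]
Hence $t\int|g|\,d\nu=o(1/\ell)$ by~(\ref{eq:sharp}). The result follows
from~(\ref{eq:compare}), since $1/(1+2\delta)>1-2\delta$.
\end{proof}

We write $x_0x_1x_2\ldots$ for the digit sequence of $x\in\T$, which is
unique for $\mu_t$-almost every~$x$.

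\begin{lemma}
\label{lem:upper}
Let $\ell'_j=\lfloor(1-2\delta)\ell_j\rfloor$, and let
\[
G_j=\left\{x\,:\,x_1\ldots x_{\ell'_j}\text{ is $U_j$-periodic and }
x_0\ne x_{|U_j|}\right\}.
\]
Then $\mu_{t_j}(G_j)\ge(1-4\delta)/\ell_j$ for all sufficiently large~$j$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_t$. For $1\le i\le 3$, let $w^{(i)}$ be the longest initial
subword of the digit sequence of~$y_i$ with $|[w^{(i)}]|\ge t^{\delta-1}$. It
is an $X$-word, and
\[
\log|[w^{(i)}]|=-(1-\delta)\chi\ell+O(1).
\]
For large~$j$ the three arcs $[w^{(i)}]$ are disjoint. Also $|w^{(i)}|$ is at
least a constant multiple of $\ell=jq$, and so exceeds~$4q$. There are two
possibilities for each~$i$.
\begin{itemize}
\item $w^{(i)}$ is $U$-periodic. Then
  $|w^{(i)}|=(1-\delta)\ell+O(|U|)\ge\ell'$ by~(\ref{eq:cylinder}).
\item $w^{(i)}$ is not $U$-periodic. By Lemma~\ref{lem:patterns}b), any two
  occurrences of it in a sequence start more than $q/2$ places apart, so
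  $\mu[w^{(i)}]\le 2/q$.
\end{itemize}
Let $Y$ be the union of the arcs of the second kind. By~(\ref{eq:scales}),
\begin{equation}
\label{eq:Y}
\mu(Y)\le 6j/\ell=o\left(\frac{\log\ell}{\ell}\right).
\end{equation}

The entropy $h(\mu)$ is the conditional entropy of $x_0$ given~$T(x)$. We
bound it by guessing $x_0$ from $T(x)$. If $T(x)$ lies in an arc of the first
kind, guess that $x_0=x_{|U|}$. If it lies in none of the three arcs, guess
that $x=\tau(T(x))$. If it lies in~$Y$, make no guess. Let $\Omega$ be the set
of points for which a wrong guess is made, and put $\omega=\mu(\Omega)$. Once
we know $T(x)$ and whether or not $x\in\Omega$, the digit $x_0$ is determined,
except on $\Omega\cup T^{-1}(Y)$. Therefore
\[
h(\mu)\le-\omega\log\omega-(1-\omega)\log(1-\omega)+(\omega+\mu(Y))\log k.
\]
If $\omega\le(1-3\delta)/\ell$, then by~(\ref{eq:Y}) the right hand side is at
most $(1-3\delta+o(1))(\log\ell)/\ell$, contradicting
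Lemma~\ref{lem:lower}. Hence $\omega>(1-3\delta)/\ell$ for large~$j$.

A wrong guess of the first type means that $x\in G$. It remains to show that
wrong guesses of the second type have measure $o(1/\ell)$. Such a point~$x$
lies outside~$F$, and $T(x)$ lies outside all three arcs. By
Lemma~\ref{lem:exchange}c), $y_i$ is separated from the two ends of $[w^{(i)}]$
by the arcs $[w^{(i)}0^{11}]$ and $[w^{(i)}(k-1)^2]$, whose lengths are
comparable to that of $[w^{(i)}]$. Thus the distance from $T(x)$ to each~$y_i$
is at least a constant multiple of $t^{\delta-1}$. Since $T$ is Lipschitz and
maps the endpoints of~$F$ to the points~$y_i$, the same is true of
$\dist(x,F)$. By~(\ref{eq:near-flower}), the set of such~$x$ has measure
$O(t^{-\delta})=o(1/\ell)$.
\end{proof}

\begin{theorem}
\label{thm:sharp}
If $f$ is sharp for~$T$, then $\mu_{t_{2r}}\to\mu^B$ and
$\mu_{t_{2r+1}}\to\mu^C$ as $r\to\infty$, and $(T,f)$ oscillates.
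\end{theorem}

\begin{proof}
If $x\in G$ then $x_i=x_{i+|U|}$, and hence $T^i(x)\notin G$, for $1\le
i\le\ell'-|U|$. The visits of an orbit to~$G$ are therefore followed by
mutually disjoint $U$-periodic words of length $\ell'-|U|$. By
Lemma~\ref{lem:upper} and the ergodic theorem, for large~$j$ these words fill
a proportion at least $1-7\delta$ of the digit sequence of $\mu_t$-almost
every point. Since $|U|=o(\ell)$, it follows that
\[
\mu_{t_j}[w]\ge(1-7\delta)\,\mu_{U_j}[w]-o(1)
\]
for every fixed word~$w$. Now $\delta$ is arbitrary, $t_j$ does not depend on
it, and both measures give total mass~$1$ to the cylinders of length~$|w|$.
Hence $\mu_{t_j}[w]-\mu_{U_j}[w]\to 0$. As $U_{2r}=B_r$ and
$U_{2r+1}=C_{r+1}$, the two limits follow from Lemma~\ref{lem:measures}.

By~(\ref{eq:sharp}), the maximizing measures of~$f$ are the invariant measures
carried by~$F$. By Lemmas~\ref{lem:flower}b) and~\ref{lem:measures}, these are
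the invariant measures on~$K$, and they form the segment from $\mu^B$
to~$\mu^C$. The set of limit points of~$\mu_t$ is contained in this segment and
includes both of its ends. It is connected, by
Facts~\ref{facts:expanding}c), and so is the whole segment.
\end{proof}

\subsection{Analytic examples}
We can now prove the results of Section~\ref{sec:summary}.

\begin{theorem}
\label{thm:main}
For every expanding map~$T$, and in particular for the doubling map, there is a
trigonometric polynomial~$f$ such that $(T,f)$ oscillates. Its equilibrium
states $\mu_t$ have no limit as $t\to\infty$.
\end{theorem}

\begin{proof}
The polynomial $f$ of Theorem~\ref{thm:polynomial} is sharp by
Lemma~\ref{lem:admissible-sharp}, so Theorem~\ref{thm:sharp} applies.
\end{proof}

\begin{theorem}
\label{thm:families}
Let $T$, $f$ and $e_1,e_2,e_3$ be as in Theorem~\ref{thm:polynomial}. There are
$\rho,\epsilon>0$ with the following property. Let $(T_s,f_s)$, for $s\in\R^3$
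with $|s|\le\rho$, be a $C^1$-continuous family of expanding maps and $C^1$
potentials. Suppose that $T_s$ and $f_s$ are within $C^1$ distance~$\epsilon$
of $T$ and of $f+\sum_is_ie_i$, for every~$s$. Then, for some~$s$, $f_s$ is
sharp for~$T_s$, and hence $(T_s,f_s)$ oscillates.
\end{theorem}

\begin{proof}
Choose $\rho$ and $\epsilon$ so small that every such family lies in the
neighbourhood given by Lemma~\ref{lem:perturb}. Since $\Phi$ is continuous and
the ball $|s|\le\rho$ is compact, we can decrease~$\epsilon$ to ensure that
$|s-\Phi(T_s,f_s)|\le\rho$ throughout the ball. By Brouwer's theorem, the map
$s\mapsto s-\Phi(T_s,f_s)$ has a fixed point. There $\Phi(T_s,f_s)=0$, so $f_s$
is admissible for~$T_s$, and therefore sharp.
\end{proof}

Because the map is allowed to vary in this theorem, we can tie the potential to
its derivative.

\begin{theorem}
\label{thm:geometric}
Let $k\ge 2$. There are trigonometric polynomials~$p$, of bounded degree and
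with arbitrarily small coefficients, such that $T(x)=kx+p(x)$ is an expanding
map for which $(T,-\log T')$ oscillates. In particular, the geometric Gibbs
states of a real analytic uniformly expanding circle map need not converge at
zero temperature.
\end{theorem}

\begin{proof}
Apply Theorems~\ref{thm:polynomial} and~\ref{thm:families} to $x\mapsto kx$, and
write $v_s=f+\sum_is_ie_i$. For small $\kappa>0$ and $|s|\le\rho$, set
\[
T_s(x)=kx-k\kappa\int_0^xv_s\qquad\text{and}\qquad
f_s=-\frac{1}{\kappa}\log(1-\kappa v_s).
\]
The integral is a trigonometric polynomial, because $v_s$ has mean zero. As
$\kappa\to 0$, the maps $T_s$ tend to $x\mapsto kx$ and the potentials $f_s$ tend
to~$v_s$, in the $C^1$ topology and uniformly in~$s$. For each sufficiently
small~$\kappa$ there is therefore some~$s$ for which $f_s$ is sharp
for~$T_s$. Then $-\log T_s'=\kappa f_s-\log k$ is also sharp, and
Theorem~\ref{thm:sharp} completes the proof.
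\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}[a)]
\item For the doubling map, $t_j=2^{\ell_j}$, and the divergence is visible in
  the frequency of the binary digit~$1$. By Lemma~\ref{lem:measures},
  $\mu_{t_j}([1/2,1))$ is less than $0.11$ for large even~$j$, and greater than
  $0.32$ for large odd~$j$.
\item The subshift and the temperatures are explicit, but the polynomial~$f$ is
  obtained by approximation, and we have not estimated its degree. Nor do we
  know the least number of parameters for which Theorem~\ref{thm:families}
  holds.
\end{enumerate}
\end{remarks}

\end{document}
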